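\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{define}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\p}{\partial}
\newcommand{\om}{\omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\numberwithin{equation}{section}

\begin{document}
\title[MHD equations beyond the Dini condition]
{The 2D Inviscid Magnetohydrodynamics Equations with Magnetic Diffusion beyond the Dini Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the 2D incompressible magnetohydrodynamics (MHD) equations without viscosity, with magnetic
diffusion of symbol $|\xi|^2g(|\xi|)$ and $g$ nondecreasing. Global regularity was known when the Dini
integral $\int_1^R\frac{dr}{rg(r)}$ stays bounded. We prove it under an Osgood-type condition that lets
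this integral diverge. The result covers $g(r)\sim\log r\,\log\log r$, as well as functions $g$ that
grow arbitrarily slowly along a sequence of frequencies. Under a slightly stronger condition we also obtain
existence and uniqueness for bounded initial vorticity. The Laplacian case $g\equiv1$ is not settled here.
\end{abstract}

\maketitle

\section{Introduction}

We consider the Cauchy problem
\begin{equation}\label{MHD}
\begin{cases}
\p_t u+u\cdot\nabla u=-\nabla p+b\cdot\nabla b, \quad x\in\R^2,\ t>0,\\
\p_t b+u\cdot\nabla b+\LL b=b\cdot\nabla u, \quad x\in\R^2,\ t>0,\\
\nabla\cdot u=\nabla\cdot b=0,\\
u(x,0)=u_0(x),\quad b(x,0)=b_0(x),
\end{cases}
\end{equation}
in which the magnetic diffusion is the Fourier multiplier
$$
\widehat{\LL f}(\xi)=|\xi|^2g(|\xi|)\,\widehat f(\xi).
$$
Throughout, $g\in C^2((0,\infty))$ satisfies
\begin{equation}\label{g}
g>0,\qquad g'\ge0,\qquad r g'(r)+r^2|g''(r)|\le C g(r).
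\end{equation}
The choice $g(r)=r^{2\beta-2}$ gives $\LL=(-\Delta)^\beta$, and $g\equiv1$ gives the inviscid resistive
MHD equations. We write $\om=\nabla\times u$, $j=\nabla\times b$ and
$$
G(R)=1+\int_1^R\frac{dr}{r\,g(r)},\qquad R\ge1.
$$
The $n$-fold iterated logarithm is denoted by $\log_n$.

Our main result is that regular solutions are global whenever $G$ grows slowly enough.

\begin{thm}\label{main}
Let $g$ satisfy \eqref{g} and
\begin{equation}\label{osg}
\int_1^\infty\frac{\sigma\,d\sigma}{G(\exp\exp\exp\sigma)}=\infty.
\end{equation}
Let $s>2$ and let $u_0,b_0\in H^s(\R^2)$ be divergence free. Then \eqref{MHD} has a unique global solution
$(u,b)\in C([0,\infty);H^s(\R^2))$, and $\nabla j\in L^1([0,T];L^\infty(\R^2))$ for every $T>0$.
\end{thm}

\begin{cor}\label{ex}
The conclusion of Theorem \ref{main} holds if $g$ satisfies \eqref{g} and one of the following:
\begin{enumerate}
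\item[1)] $\displaystyle\liminf_{R\to\infty}G(R)/(\log_3R)^2<\infty$;
\item[2)] $\displaystyle g(r)\ge \frac{c\,\log r\,\log_2r}{\log_3r\,\log_4r\cdots\log_nr}$ for large $r$,
with some $n\ge3$ and $c>0$.
\end{enumerate}
Moreover, for any function $\phi$ tending to $\infty$, there is a $g$ satisfying \eqref{g} and 1) such that
$\liminf_{r\to\infty}g(r)/\phi(r)=0$.
\end{cor}

Under a little more than \eqref{osg}, the initial vorticity only has to be bounded.

\begin{thm}\label{yud}
Let $g$ satisfy \eqref{g} and $G(R)=o((\log_3R)^2)$ as $R\to\infty$. Let $u_0,b_0\in H^1(\R^2)$ be divergence
free, with $\om_0\in L^\infty$ and $j_0\in L^4$. Then \eqref{MHD} has exactly one global weak solution such that,
for every $T>0$,
\begin{equation}\label{class}
(u,b)\in L^\infty([0,T];H^1\cap L^\infty),\qquad \LL^{1/2}b\in L^2([0,T];L^2).
\end{equation}
It satisfies $\|\om(t)\|_{L^p}\le C_T\log p$ for $t\le T$ and $2\le p<\infty$.
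\end{thm}

Let us compare these statements with earlier work. For $\LL=-\Delta$, global $H^1$ weak solutions were
constructed in \cite{CaoWu,LZ}, and their regularity is a well-known open problem. Cao, Wu and Yuan \cite{CWY}
proved global regularity for $\LL=(-\Delta)^\beta$ with $\beta>1$, for $H^s$ data with $\nabla j_0\in L^\infty$.
Jiu and Zhao \cite{JZ} reached the same range of $\beta$ by another method. Ag\'elas \cite{Ag} treated
$g(r)=\log^\kappa(e+r^2)$ with $\kappa>1$. The strongest result known to us is due to Ye \cite{Ye}. It covers
smooth $g$ satisfying \eqref{g} and the Dini condition
\begin{equation}\label{dini}
\int_1^\infty\frac{dr}{r\,g(r)}<\infty.
\end{equation}
With $\LL=-\Delta$, global regularity is also known once a weak velocity dissipation is added \cite{Fan,YZ}.

Condition \eqref{dini} says that $G$ is bounded, so Theorem \ref{main} contains the global regularity theorems of
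\cite{CWY,JZ,Ag,Ye}. It also applies to
$$
g(r)=\log(e+r)\,\log\log(e^e+r),
$$
for which \eqref{dini} fails; Theorem \ref{yud} applies to this $g$ too. By monotonicity, \eqref{dini} forces
$g(r)/\log r\to\infty$. In contrast, Corollary \ref{ex} shows that \eqref{osg} forces no rate of growth valid at
all large frequencies. We stress that for regularly growing $g$ the gain is in the iterated logarithms only.
We neither prove nor disprove global regularity for $g\equiv1$ or for $g(r)=\log(e+r)$.

The proof has three parts. First, $\p_tb$ is more regular than $\LL b$, so the induction equation can be read as an
elliptic equation. This turns the vorticity equation into a transport equation forced by a singular integral
of $\om$, with symbol of size $1/g$. For $g\equiv1$ this structure was observed by Yuan and Zhao \cite{YZ}.
Equations of this type were studied in \cite{El,EM}, and a mild ill-posedness result for the resistive MHD
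equations is in \cite{WZ}. Under \eqref{dini} the singular integral is bounded on $L^2\cap L^\infty$, and
Gronwall's inequality controls $\|\om\|_{L^\infty}$. That argument is not available to us.

Second, we measure $\om$ by norms $N_k$ which record its size on sets of area $4^{-k}$. Transport preserves
these norms, and the singular integral acts on them in a triangular way, by a weighted form of Calder\'on's
classical rearrangement estimate (see \cite{BS}). Solving the triangular system gives
\begin{equation}\label{keyintro}
N_k(\om(t))\le C\big(1+\|\om(t_0)\|_{L^\infty}\big)\exp\Big(C\sqrt{(t-t_0)\,G(2^k)}\Big).
\end{equation}
Both the square root and the factor $t-t_0$ are essential.

Third, the Beale--Kato--Majda argument \cite{BKM} shows that only frequencies up to
$\exp\exp(C\sup\|\om\|_{L^\infty})$ matter. We restart \eqref{keyintro} each time the logarithm of
$\sup\|\om\|_{L^\infty}$ doubles. Under \eqref{osg} the doubling times have an infinite sum.

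Section 2 introduces the norms $N_k$ and proves the multiplier estimates. Section 3 derives the elliptic
formula for $b$, and Section 4 proves \eqref{keyintro}. The results stated above are proved in Section 5.

\section{Functional spaces}

This section collects the harmonic analysis that we need. Constants $C,c>0$ may depend on $g$.

Fix a radial $\chi\in C_c^\infty(\R^2;[0,1])$ with $\chi=1$ for $|\xi|\le1$ and $\chi=0$ for $|\xi|\ge2$. Put
$\varphi_0=\chi$, $\varphi_k(\xi)=\chi(2^{-k}\xi)-\chi(2^{1-k}\xi)$ for $k\ge1$, and $\Delta_k=\varphi_k(D)$.
We use Bernstein's inequalities and the equivalence
$\|f\|_{C^{1/2}}\approx\sup_k2^{k/2}\|\Delta_kf\|_{L^\infty}$ freely (see \cite{BCD}). We also use Mikhlin's
theorem in the following form \cite[Theorem 6.2.7]{Gr}: if $|\p^\gamma n(\xi)|\le A|\xi|^{-|\gamma|}$ for
$|\gamma|\le2$, then
\begin{equation}\label{mik}
\|n(D)f\|_{L^p}\le CA\max\Big(p,\frac1{p-1}\Big)\|f\|_{L^p},\qquad1<p<\infty.
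\end{equation}

Set
$$
g_k=g(2^k),\qquad\lambda_k=4^kg_k,\qquad G_k=\sum_{l=0}^k\frac1{g_l}.
$$
By \eqref{g} we have $g(r)\le g(2r)\le Cg(r)$, $\lambda_k\ge g_04^k$ and $G_k\le CG(2^k)$. We say that
$n\in C^2(\R^2)$ is a \emph{symbol of type $1/g$} if it vanishes for $|\xi|\le1$ and
$$
|\p^\gamma n(\xi)|\le\frac{C\,|\xi|^{-|\gamma|}}{g(|\xi|)},\qquad|\gamma|\le2.
$$

\begin{lemma}\label{ker}
For $k\ge1$, $t\ge0$ and $1\le p\le\infty$,
\begin{equation}\label{semi}
\begin{aligned}
\|e^{-t\LL}\Delta_kf\|_{L^p}&\le Ce^{-c\lambda_kt}\|\Delta_kf\|_{L^p},\\
\|\LL\Delta_kf\|_{L^p}&\le C\lambda_k\|\Delta_kf\|_{L^p}.
\end{aligned}
\end{equation}
If $n$ is of type $1/g$, then for $k\ge0$ the kernel $K_k$ of $(n\varphi_k)(D)$ satisfies
\begin{equation}\label{Kk}
\|K_k\|_{L^1}+2^{-k}\|K_k\|_{L^2}+2^{k/4}\big\||y|^{1/2}K_k\big\|_{L^{8/7}}\le\frac C{g_k},
\end{equation}
and for $f\in L^2$,
\begin{align}
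\|n(D)f\|_{L^\infty}&\le C\sum_{k\ge0}\|\Delta_kf\|_{L^\infty},\label{b1}\\
\|n(D)(hf)-h\,n(D)f\|_{L^\infty}&\le C\|h\|_{C^{1/2}}\|f\|_{L^8}.\label{comm}
\end{align}
\end{lemma}

\begin{proof}
Let $a$ be supported in $\{2^{k-2}\le|\xi|\le2^{k+2}\}$, with $|\p^\gamma a|\le A2^{-k|\gamma|}$ for
$|\gamma|\le2$. By Plancherel's theorem its kernel has the form $4^kK(2^ky)$ with
$\|(1+|y|^2)K\|_{L^2}\le CA$. H\"older's inequality gives
$$
\|K\|_{L^1}+\|K\|_{L^2}+\big\||y|^{1/2}K\big\|_{L^{8/7}}\le CA.
$$
Taking $a=n\varphi_k$ and rescaling proves \eqref{Kk}. For \eqref{semi}, multiply $e^{-t|\xi|^2g}$ or $|\xi|^2g$
by a dyadic cutoff equal to $1$ on the support of $\varphi_k$. By \eqref{g} we can then take
$A=C(1+\lambda_kt)^2e^{-2c\lambda_kt}$ or $A=C\lambda_k$, respectively.

Since $n(D)f=\sum_kK_k*\sum_{|l-k|\le1}\Delta_lf$, \eqref{b1} follows from \eqref{Kk}. The commutator in
\eqref{comm} equals
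$$
\sum_{k\ge0}\int K_k(y)\big(h(x-y)-h(x)\big)f(x-y)\,dy,
$$
and by \eqref{Kk} its $k$-th term is at most $C2^{-k/4}\|h\|_{C^{1/2}}\|f\|_{L^8}$.
\end{proof}

The following norms are values of Peetre's $K$-functional for the couple $(L^\infty,L^2)$.

\begin{define}
For $f\in L^2(\R^2)$ and an integer $k\ge0$,
$$
N_k(f)=\inf\big\{\|f_1\|_{L^\infty}+2^k\|f_2\|_{L^2}:\ f=f_1+f_2\big\}.
$$
\end{define}

It is immediate that $N_k$ is a norm, that it is nondecreasing in $k$, and that measure-preserving changes of
variables leave it invariant. Furthermore,
$$
N_k(f)\le\min\big(\|f\|_{L^\infty},2^k\|f\|_{L^2}\big),\qquad N_k(hf)\le\|h\|_{L^\infty}N_k(f),
$$
and by Young's inequality
\begin{equation}\label{conv}
\|K*f\|_{L^\infty}\le\big(\|K\|_{L^1}+2^{-k}\|K\|_{L^2}\big)N_k(f).
\end{equation}

\begin{lemma}\label{Nk}
For $f\in L^2$, $k\ge0$ and $2\le p<\infty$,
\begin{align}
N_k(f)&\le2\cdot4^{k/p}\|f\|_{L^p},\label{Np}\\
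\big\|(|f|-N_k(f))_+\big\|_{L^2}&\le2^{-k}N_k(f),\label{tail}\\
\big|\{|f|>2N_k(f)\}\big|&\le4^{-k}.\label{level}
\end{align}
\end{lemma}

\begin{proof}
Assume $f\ne0$. With $\nu=4^{k/p}\|f\|_{L^p}$ we have
$\int_{|f|>\nu}|f|^2\le\nu^{2-p}\|f\|_{L^p}^p=4^{-k}\nu^2$. Splitting $f$ at height $\nu$ gives \eqref{Np}.
If $f=f_1+f_2$ and $\|f_1\|_{L^\infty}+2^k\|f_2\|_{L^2}\le\nu$, then $(|f|-\nu)_+\le|f_2|$. Letting
$\nu\downarrow N_k(f)$ gives \eqref{tail}, and Chebyshev's inequality then gives \eqref{level}.
\end{proof}

The next proposition is the weighted Calder\'on estimate. Its high-frequency part is proved by extrapolation
from \eqref{mik}, in the manner of Yano \cite{Yano}.

\begin{prop}\label{cald}
Let $n$ be of type $1/g$. For real-valued $f\in L^2$ and $k\ge0$,
$$
N_k(n(D)f)\le C\sum_{l=0}^k\frac{N_l(f)+\|f\|_{L^2}}{g_l},
$$
with $C$ independent of $k$.
\end{prop}

\begin{proof}
Write $n(D)f=\sum_{l=0}^kK_l*f+Sf$, where $S$ has symbol $n(\xi)(1-\chi(2^{-k}\xi))$. By \eqref{Kk} and
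\eqref{conv},
$$
N_k(K_l*f)\le\|K_l*f\|_{L^\infty}\le CN_l(f)/g_l .
$$
The symbol of $S$ is supported in $|\xi|\ge2^k$ and $g$ is nondecreasing, so \eqref{mik} gives
\begin{equation}\label{Sp}
\|Sh\|_{L^p}\le\frac{Cp}{g_k}\|h\|_{L^p},\qquad2\le p<\infty.
\end{equation}
Let $\nu_l=2N_l(f)$ and $f_l=\max(-\nu_l,\min(f,\nu_l))$, and decompose
$$
f=f_0+\sum_{l=1}^k(f_l-f_{l-1})+(f-f_k).
$$
We have $\|f_0\|_{L^p}\le\|f\|_{L^2}+\nu_0\le3\|f\|_{L^2}$. Hence \eqref{Np} and \eqref{Sp} with $p=k+2$ give
$$
N_k(Sf_0)\le C(k+2)\|f\|_{L^2}/g_k.
$$
The function $f_l-f_{l-1}$ is bounded by $\nu_l-\nu_{l-1}$. By \eqref{level} it vanishes outside a set of measure
at most $4^{1-l}$. Using \eqref{Np} and \eqref{Sp} with $p=k-l+2$, we get
$$
N_k\big(S(f_l-f_{l-1})\big)\le\frac{Cp}{g_k}\,4^{(k-l+1)/p}(\nu_l-\nu_{l-1})
\le\frac{C(k-l+1)}{g_k}(\nu_l-\nu_{l-1}).
$$
Next, \eqref{tail} yields
$$
N_k\big(S(f-f_k)\big)\le2^k\|S(f-f_k)\|_{L^2}\le CN_k(f)/g_k.
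$$
Since $\sum_{l=1}^k(k-l+1)(\nu_l-\nu_{l-1})=\sum_{l=1}^k(\nu_l-\nu_0)$, the last three bounds add up to
$$
N_k(Sf)\le\frac C{g_k}\sum_{l=0}^k\big(N_l(f)+\|f\|_{L^2}\big).
$$
The inequality $g_k\ge g_l$ finishes the proof.
\end{proof}

\section{Global $L^8$-bound for $\om$ and an elliptic formula for $b$}

In this section and the next, $g$ is only required to satisfy \eqref{g}. In particular, $g\equiv1$ is allowed.

We recall the local theory. Since $\LL$ is a nonnegative Fourier multiplier, it follows from the usual energy
method and the Kato--Ponce commutator estimate (see \cite[Chapter 3]{MB} and \cite[Section 3]{Ye}).
For divergence-free data in $H^s$, $s>2$, there is a unique maximal solution $(u,b)\in C([0,T^*);H^s)$.
It satisfies $\LL^{1/2}b\in L^2_{loc}([0,T^*);H^s)$ and
\begin{equation}\label{Hs}
\frac d{dt}\|(u,b)\|_{H^s}\le C\big(\|\nabla u\|_{L^\infty}+\|\nabla b\|_{L^\infty}\big)\|(u,b)\|_{H^s}.
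\end{equation}
If $T^*<\infty$, then $\|(u,b)(t)\|_{H^s}$ is unbounded as $t\to T^*$.

Fix $T<\infty$. All time norms below are taken over $I=[0,\min(T,T^*))$. The symbol $C_T$ denotes constants that
depend only on $g$, $T$ and an upper bound for
$$
\|u_0\|_{H^1}+\|b_0\|_{H^1}+\|\om_0\|_{L^8}+\|j_0\|_{L^4}.
$$
Let $m(\xi)=(1-\chi(\xi))/g(|\xi|)$, which is a symbol of type $1/g$.

\begin{prop}\label{ell}
The solution satisfies
$$
\|(u,b)\|_{L^\infty_t(H^1\cap L^\infty)}+\|\om\|_{L^\infty_tL^8}+\|\nabla b\|_{L^1_tL^\infty}\le C_T,
$$
and
\begin{equation}\label{formula}
-\Delta b=b\cdot\nabla m(D)u+Q,\qquad\|Q\|_{L^1_tL^\infty}\le C_T.
\end{equation}
\end{prop}

We prepare the proof with two lemmas. Write $a\times c=a_1c_2-a_2c_1$ and
$$
E=u\times b,\qquad F=b\cdot\nabla u-u\cdot\nabla b=(\p_2E,-\p_1E),
$$
so that $\p_tb+\LL b=F$. The vorticity and the current obey
\begin{equation}\label{vj}
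\begin{cases}
\p_t\om+u\cdot\nabla\om=b\cdot\nabla j=b\times\Delta b,\\
\p_tj+u\cdot\nabla j+\LL j=b\cdot\nabla\om+q(\nabla u,\nabla b),
\end{cases}
\end{equation}
where $q$ is a bilinear form with constant coefficients. The $H^1$-bound in the first lemma is the familiar one
from \cite{CaoWu,LZ,Ye}.

\begin{lemma}\label{H1}
We have
$$
\|(u,b)\|_{L^\infty_tH^1}+\|b\|_{L^2_tH^2}+\|b\|_{L^\infty_tC^{1/2}}+\|\p_tb\|_{L^1_tL^2}\le C_T.
$$
\end{lemma}

\begin{proof}
Note that $\|\nabla f\|_{L^2}^2\le\|f\|_{L^2}^2+g_0^{-1}\|\LL^{1/2}f\|_{L^2}^2$. The energy identity therefore bounds
$(u,b)$ in $L^\infty_tL^2$, and $\LL^{1/2}b$ and $j$ in $L^2_tL^2$. From \eqref{vj},
\begin{align*}
\frac12\frac d{dt}\|(\om,j)\|_{L^2}^2+\|\LL^{1/2}j\|_{L^2}^2
&\le C\|\om\|_{L^2}\|j\|_{L^4}^2\le C\|\om\|_{L^2}\|j\|_{L^2}\|\nabla j\|_{L^2}\\
&\le\frac12\|\LL^{1/2}j\|_{L^2}^2+C\|j\|_{L^2}^2\big(1+\|\om\|_{L^2}^2\big).
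\end{align*}
Gronwall's inequality gives the first two bounds. In particular, $u$ and $b$ are bounded in $L^\infty_tL^p$ for
each $p\in[2,\infty)$.

For $k\ge1$, Duhamel's formula, \eqref{semi} and Bernstein's inequality give
$$
\|\Delta_kb(t)\|_{L^\infty}\le C2^{-k/2}\|j_0\|_{L^4}+C\lambda_k^{-1}2^{3k/2}\|E\|_{L^\infty_tL^4}\le C_T2^{-k/2}.
$$
Together with $\|\Delta_0b\|_{L^\infty}\le C\|b\|_{L^2}$, this is the third bound. It follows that
$$
\|F\|_{L^2}\le\|b\|_{L^\infty}\|\nabla u\|_{L^2}+\|u\|_{L^4}\|\nabla b\|_{L^4}
$$
is bounded in $L^2_t$. Finally,
$$
\p_tb=F-\LL e^{-t\LL}b_0-\int_0^t\LL e^{-(t-\tau)\LL}F(\tau)\,d\tau.
$$
By Plancherel's theorem and Young's inequality in time, the $L^2_tL^2$-norm of the integral is at most
$\|F\|_{L^2_tL^2}$. By \eqref{semi},
$$
\|\LL e^{-t\LL}b_0\|_{L^1_tL^2}\le CT\|b_0\|_{L^2}+C\sum_{k\ge1}\|\Delta_kb_0\|_{L^2}\le C_T.
$$
This gives the last bound.
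\end{proof}

\begin{lemma}\label{dt}
Let $1<r\le p\le\infty$ and $\frac1r-\frac1p<\frac12$, with $p\ge2$. Then
$$
\sum_{k\ge0}\|\Delta_k\p_tb\|_{L^1_tL^p}\le C_T+C\sum_{k\ge1}\|\Delta_kb_0\|_{L^p}
+C\big(\|E(0)\|_{L^r}+\|\p_tE\|_{L^1_tL^r}\big).
$$
\end{lemma}

\begin{proof}
The term $k=0$ is controlled by Lemma \ref{H1}. On compact subintervals of $I$, the fields $u$ and $b$ are bounded
in $L^2\cap L^\infty$ and absolutely continuous in $L^2$. Hence $E$ is absolutely continuous in $L^2$, with
\begin{equation}\label{Et}
\p_tE=\p_tu\times b+u\times\p_tb.
\end{equation}
For $k\ge1$ we may thus differentiate $v_k=\Delta_k\p_tb=\Delta_kF-\LL\Delta_kb$ in time:
$$
\p_tv_k+\LL v_k=\Delta_k\p_tF,\qquad v_k(0)=\Delta_kF(0)-\LL\Delta_kb_0.
$$
By \eqref{semi} and Bernstein's inequality,
$$
\|v_k\|_{L^1_tL^p}\le C\|\Delta_kb_0\|_{L^p}
+C\lambda_k^{-1}2^{k+2k(\frac1r-\frac1p)}\big(\|E(0)\|_{L^r}+\|\p_tE\|_{L^1_tL^r}\big).
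$$
Since $\lambda_k\ge g_04^k$, the coefficients in the last term are summable.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ell}]
Let $w=\p_tb+u\cdot\nabla b$. Then $\LL b=b\cdot\nabla u-w$, and applying $m(D)$ gives
\begin{equation}\label{ell0}
-\Delta b=m(D)(b\cdot\nabla u)-m(D)w-\Delta\Delta_0b.
\end{equation}
We apply Lemma \ref{dt} twice. Each time we use \eqref{Et} and
$\p_tu=\mathbb P(b\cdot\nabla b-u\cdot\nabla u)$, where $\mathbb P$ is the Leray projection.

First take $r=\frac74$ and $p=8$. By Lemma \ref{H1},
$$
\|\p_tu\|_{L^{7/4}}\le C\|(u,b)\|_{L^{14}}\|\nabla(u,b)\|_{L^2}\le C_T,
$$
and therefore
$$
\|\p_tE\|_{L^1_tL^{7/4}}\le\|\p_tu\|_{L^1_tL^{7/4}}\|b\|_{L^\infty_tL^\infty}
+\|u\|_{L^\infty_tL^{14}}\|\p_tb\|_{L^1_tL^2}\le C_T.
$$
Also $\|E(0)\|_{L^{7/4}}\le C_T$ and $\|\Delta_kb_0\|_{L^8}\le C2^{-k/4}\|b_0\|_{H^1}$. Lemma \ref{dt} gives
$\|\p_tb\|_{L^1_tL^8}\le C_T$. Since
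$\|u\cdot\nabla b\|_{L^8}\le C\|u\|_{H^1}\|b\|_{H^2}$, we obtain $\|w\|_{L^1_tL^8}\le C_T$.
By \eqref{ell0} and \eqref{mik},
$$
\|\Delta b\|_{L^8}\le C_T\big(1+\|w\|_{L^8}+\|\om\|_{L^8}\big).
$$
The vorticity equation gives
$$
\|\om(t)\|_{L^8}\le\|\om_0\|_{L^8}+C_T\int_0^t\|\Delta b\|_{L^8}\,d\tau.
$$
By Gronwall's inequality, \eqref{mik} and Sobolev embedding,
\begin{equation}\label{W}
\|u\|_{L^\infty_tW^{1,8}}+\|u\|_{L^\infty_tL^\infty}+\|b\|_{L^1_tW^{2,8}}+\|\nabla b\|_{L^1_tL^\infty}\le C_T.
\end{equation}
This proves the first assertion.

Now take $r=8$ and $p=\infty$. By \eqref{W}, $\p_tu$ is bounded in $L^1_tL^8$, and so is $\p_tE$. Moreover,
$\|E(0)\|_{L^8}\le C_T$ and $\|\Delta_kb_0\|_{L^\infty}\le C2^{-k/2}\|j_0\|_{L^4}$. Lemma \ref{dt} gives
$\sum_k\|\Delta_k\p_tb\|_{L^1_tL^\infty}\le C_T$. By \eqref{W}, $u\cdot\nabla b$ is bounded in $L^1_tW^{1,8}$,
so it satisfies the same estimate. Hence \eqref{b1} yields
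$$
\|m(D)w\|_{L^1_tL^\infty}\le C_T.
$$
Finally, by \eqref{comm},
$$
\|m(D)(b\cdot\nabla u)-b\cdot\nabla m(D)u\|_{L^\infty}\le C\|b\|_{C^{1/2}}\|\nabla u\|_{L^8}\le C_T.
$$
These two bounds and \eqref{ell0} prove \eqref{formula}.
\end{proof}

\section{Global $N_k$-bounds for $\om$}

We now prove \eqref{keyintro}. It is important that the constants depend neither on $k$ nor on the starting time $t_0$.

\begin{prop}\label{key}
For all $t_0\le t$ in $I$ and all $k\ge0$,
$$
N_k(\om(t))\le C_T\big(1+\|\om(t_0)\|_{L^\infty}\big)\exp\Big(C_T\sqrt{(t-t_0)\,G(2^k)}\Big).
$$
\end{prop}

\begin{proof}
Let $a_k(t)=1+N_k(\om(t))$. By the Biot--Savart law, each entry of $\nabla m(D)u$ has the form $n(D)\om$ with
$n(\xi)=\pm m(\xi)\xi_i\xi_l|\xi|^{-2}$, a symbol of type $1/g$. Propositions \ref{cald} and \ref{ell} therefore give
$$
N_k(b\times\Delta b)\le C_T\|Q\|_{L^\infty}+C_T\sum_{l=0}^k\frac{a_l}{g_l}.
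$$
The velocity is Lipschitz on compact subintervals of $I$, and its flow preserves Lebesgue measure. We integrate the
vorticity equation along this flow and use the invariance of $N_k$ and Minkowski's inequality. For all $k\ge0$ this gives
\begin{equation}\label{tri}
a_k(t)\le B+\kappa\int_{t_0}^t\sum_{l=0}^k\frac{a_l(\tau)}{g_l}\,d\tau,
\end{equation}
where $B=C_T(1+\|\om(t_0)\|_{L^\infty})$ and $\kappa=C_T$.

Let $\theta>0$ and $G_{-1}=0$. The inequality $x\le(1+x)(1-e^{-x})$ with $x=\theta/g_l$ shows that
$$
\frac{e^{\theta G_l}}{g_l}\le\Big(\frac1\theta+\frac1{g_0}\Big)\big(e^{\theta G_l}-e^{\theta G_{l-1}}\big).
$$
Summing in $l$, we find for every $i\ge0$ that
$$
\sum_{l=0}^i\frac{e^{\theta G_l}}{g_l}\le\Big(\frac1\theta+\frac1{g_0}\Big)e^{\theta G_i}.
$$
Fix $k$ and set $Z(t)=\max_{0\le i\le k}e^{-\theta G_i}a_i(t)$. Applying \eqref{tri} for each $i\le k$ gives
$$
Z(t)\le B+\kappa\Big(\frac1\theta+\frac1{g_0}\Big)\int_{t_0}^tZ(\tau)\,d\tau.
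$$
By Gronwall's inequality,
$$
a_k(t)\le Be^{\kappa T/g_0}\exp\Big(\frac{\kappa(t-t_0)}\theta+\theta G_k\Big)\qquad\text{for every }\theta>0.
$$
The infimum of the exponent over $\theta$ is $2\sqrt{\kappa(t-t_0)G_k}$. Since $G_k\le CG(2^k)$, the proof is complete.
\end{proof}

\section{Higher regularity through a restarting process and proofs of the main results}

This section passes from Proposition \ref{key} to a bound for $\|\om\|_{L^\infty}$. We abbreviate
$$
H(\sigma)=G(\exp\exp\exp\sigma),
$$
which is a nondecreasing function.

\begin{prop}\label{high}
Let $g$ satisfy \eqref{g} and suppose that $T^*<\infty$. Define
$$
M(t)=e+\sup_{0\le\tau\le t}\|\om(\tau)\|_{L^\infty},\qquad\mu(t)=\log M(t).
$$
Then $\mu$ is continuous and nondecreasing, and $\mu(t)\to\infty$ as $t\to T^*$. Moreover, there is a constant $A$
such that, for all $0\le t_0\le t<T^*$,
\begin{equation}\label{mu}
\mu(t)-\mu(t_0)\le A+A\sqrt{(t-t_0)\,H(\mu(t)+A)}.
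\end{equation}
\end{prop}

\begin{proof}
Take $T=T^*$ in Sections 3 and 4. Constants in this proof may depend on $g$, $s$, $T^*$ and the data, but not on
$t_0$ or $t$. The function $\mu$ is continuous because $\om\in C([0,T^*);H^{s-1})$.

Let $Y=e+\|(u,b)\|_{H^s}$. We insert the standard logarithmic inequality
$$
\|\nabla u\|_{L^\infty}\le C\big(1+\|\om\|_{L^2}+\|\om\|_{L^\infty}\log Y\big)
$$
into \eqref{Hs} and obtain
$$
\frac d{dt}\log\log Y\le C\big(1+\|\om\|_{L^\infty}+\|\nabla b\|_{L^\infty}\big).
$$
Proposition \ref{ell} controls the time integral of $\|\nabla b\|_{L^\infty}$, so
\begin{equation}\label{Y}
Y(\tau)\le\exp\exp(C_1M(t)),\qquad0\le\tau\le t<T^*.
\end{equation}
Since $Y$ is unbounded, $M(t)\to\infty$.

Fix $t_0\le t$, and let $k$ be the least integer with $2^{k(s-2)}\ge\exp\exp(C_1M(t))$. Then
$2^k\le\exp\exp(C_2M(t))$, and hence $G(2^k)\le H(\mu(t)+\log C_2)$. For $\tau\in[t_0,t]$, Bernstein's inequality,
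\eqref{conv} and \eqref{Y} give
$$
\|\om(\tau)\|_{L^\infty}\le\|\chi(2^{-k}D)\om(\tau)\|_{L^\infty}+C2^{-k(s-2)}Y(\tau)\le CN_k(\om(\tau))+C.
$$
Proposition \ref{key} now yields
$$
M(t)\le CM(t_0)\exp\Big(C\sqrt{(t-t_0)\,H(\mu(t)+\log C_2)}\Big).
$$
Taking logarithms gives \eqref{mu}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $T^*<\infty$. Choose $n_0$ with $2^{n_0}>2A+\mu(0)$. For $n\ge n_0$, let $t_n<T^*$ be the first time at
which $\mu=2^n$. By \eqref{mu} on $[t_n,t_{n+1}]$,
$$
2^{n-1}\le A\sqrt{(t_{n+1}-t_n)\,H(2^{n+2})}.
$$
Since $H$ is nondecreasing,
$$
t_{n+1}-t_n\ge\frac{4^{n-1}}{A^2H(2^{n+2})}\ge\frac1{96A^2}\int_{2^{n+2}}^{2^{n+3}}\frac{\sigma\,d\sigma}{H(\sigma)}.
$$
The left-hand sides sum to at most $T^*$, while the right-hand sides have an infinite sum by \eqref{osg}.
This contradiction shows that $T^*=\infty$.

Finally, $|\nabla j|=|\Delta b|$ and $\|\nabla m(D)u\|_{L^\infty}\le C\|u\|_{H^s}$. Thus \eqref{formula} gives
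$\nabla j\in L^1([0,T];L^\infty)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ex}]
In case 1) there are $\sigma_i\to\infty$ with $H(\sigma_i)\le C\sigma_i^2$. Then
$\int_{\sigma_i/2}^{\sigma_i}\sigma H(\sigma)^{-1}d\sigma\ge3/(8C)$ for all $i$, which implies \eqref{osg}.
In case 2), the substitution $\sigma=\log_3r$ gives
$H(\sigma)\le C\sigma^2\log\sigma\cdots\log_{n-3}\sigma$ for large $\sigma$, the product of logarithms being empty
if $n=3$. Again \eqref{osg} holds.

For the last assertion, let
$$
g(r)=\exp\int_0^{\log r}\vartheta(x)\,dx,
$$
where $\vartheta\in C^\infty(\R;[0,1])$ vanishes on $(-\infty,0]$ and has a bounded derivative. Then \eqref{g} holds.
We let $\vartheta$ equal $1$ and $0$ alternately on long intervals, joined by transitions of length one. While
$\vartheta=1$, $g$ is a multiple of $r$, so $G$ stays bounded however long the interval is. We end the $i$-th such
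interval at a radius $R_i$ with $G(R_i)\le(\log_3R_i)^2$. While $\vartheta=0$, $g$ is constant. We end the $i$-th such
interval at a radius $r_i$ with $g(r_i)\le\phi(r_i)/i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{yud}]
Mollify the data. By Corollary \ref{ex} the corresponding solutions are global, and Propositions \ref{ell} and
\ref{key} hold for them with uniform constants. The hypothesis on $G$ gives $\sqrt{G(2^k)}=o(\log\log k)$.
Proposition \ref{key} with $t_0=0$ therefore provides a uniform constant $A_T$ such that
$$
2N_k(\om(t))\le\nu_k:=A_T\log(e+k),\qquad t\le T,\quad k\ge0.
$$
For $p\ge2$ we have $\log(e+k)\le\log(e+p)+k/p\le e^{k/p}\log(e+p)$. Thus, by \eqref{level},
$$
\|\om\|_{L^p}^p\le\nu_0^{p-2}\|\om\|_{L^2}^2+\sum_{k\ge1}4^{1-k}\nu_k^p
\le\nu_0^{p-2}\|\om\|_{L^2}^2+4\big(A_T\log(e+p)\big)^p\sum_{k\ge1}\Big(\frac e4\Big)^k.
$$
Hence $\|\om(t)\|_{L^p}\le C\log p$, with $C$ independent of $p$ and of the mollification.

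By \eqref{g}, $g$ grows at most polynomially. The time derivatives of the approximate solutions are therefore bounded in
$L^\infty_tH^{-N}$ for some $N$. A subsequence converges in $C([0,T];L^2_{loc})$, for every $T$, to a weak solution $(u,b)$.
By lower semicontinuity, Fatou's lemma and \eqref{mik}, the limit satisfies \eqref{class}, the stated bound on $\om$, and
$$
\nabla b\in L^1([0,T];L^\infty),\qquad\|\nabla u\|_{L^p}\le Cp\log p\quad(p\ge2).
$$

Uniqueness follows by Yudovich's argument \cite{Yu}. Let $(\tilde u,\tilde b)$ be another solution in the class
\eqref{class} with the same data. Put $U=\tilde u-u$, $V=\tilde b-b$ and $y=\|(U,V)\|_{L^2}^2$. All quadratic terms
in the equations belong to $L^\infty_tL^2$, so the energy estimate for $(U,V)$ is justified. Since $U$ and $V$ are
bounded, it gives, for almost every $t$ and all $p\ge2$,
$$
y'\le C\int\big(|\nabla u|+|\nabla b|\big)\big(|U|^2+|V|^2\big)\,dx
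\le C\|\nabla b\|_{L^\infty}\,y+Cp\log p\;y^{1-\frac1p}.
$$
Where $0<y<e^{-e}$, we choose $p=\log(1/y)$ and obtain
$$
y'\le C\big(1+\|\nabla b\|_{L^\infty}\big)\,y\,\log\frac1y\,\log\log\frac1y.
$$
As $y(0)=0$, Osgood's lemma gives $y\equiv0$.
\end{proof}

We close with the limits of the method. For $g\equiv1$, Proposition \ref{key} and \eqref{level} still give
$$
\big|\{x:\ |\om(x,t)|>Ce^{C\sqrt{tk}}\}\big|\le4^{-k},\qquad k\ge1,\quad t\in I,
$$
but this does not exclude blow-up. Indeed, if $H(\sigma)\ge\sigma^{2+\varepsilon}$, the unbounded function
$\mu(t)=(T^*-t)^{-1/\varepsilon}$ already satisfies \eqref{mu} with $A=\varepsilon^{-1/2}$, because by convexity
$$
\mu(t)-\mu(t_0)\le\sqrt{(t-t_0)\,\mu'(t)\,\mu(t)}=\sqrt{\varepsilon^{-1}(t-t_0)\,\mu(t)^{2+\varepsilon}}.
$$
So the exponent $2$ in Corollary \ref{ex} cannot be raised by using \eqref{mu} alone. This says nothing about whether
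solutions of \eqref{MHD} actually blow up when \eqref{osg} fails.

\end{document}
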